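# Coordination mechanisms for unrelated machines: strong locality suffices, and the optimal local ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Selfish jobs choose among $m$ unrelated machines, and each machine schedules its jobs by a fixed policy. A policy is *strongly local* if it sees only the processing times on its own machine. The best known price of anarchy for the makespan under such policies was $O(m)$, which is optimal for non-preemptive ordering policies.

We give a preemptive, anonymous, strongly local mechanism that always has a pure Nash equilibrium and has price of anarchy $O(\log m)$.

We also determine the optimal ratio for *local* mechanisms, which see the full processing-time vectors of their jobs. Every local mechanism has price of anarchy $\Omega(\log m/\log\log m)$, with no symmetry or independence assumption. We attain this bound with an anonymous mechanism that induces a potential game and has constant price of stability.

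## 1. Introduction

### The model

There are $m\ge2$ machines and finitely many jobs. Job $i$ has processing time $w_{ij}\in(0,\infty]$ on machine $j$, and chooses a machine on which this time is finite. A *coordination mechanism* [5] gives each machine a policy that sets the completion times of the jobs that chose it.

As in [3], preemption and idle time are allowed. Completion times on a machine are *feasible* if, for every $t$, the jobs finishing by time $t$ have total processing time at most $t$.

Each job minimizes its own completion time, and *equilibrium* means pure Nash equilibrium. Let OPT be the optimal makespan. The *price of anarchy* is the ratio of the maximum completion time in the worst equilibrium to OPT. The *price of stability* uses the best equilibrium instead. For a mechanism, both are taken in the worst case over instances.

A policy is:

- **local** if it depends only on the jobs on its machine, including their identities and their processing times on all machines;
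- **strongly local** if, in addition, it does not use processing times on other machines;
- **anonymous** if it does not use identities.

As in [2, 3, 4], policies may depend on $m$.

### Previous results

**Strongly local mechanisms.** ShortestFirst, Randomized and EQUI have price of anarchy $\Theta(m)$, while Makespan and LongestFirst have unbounded price of anarchy [2, 6, 7]. Azar, Fleischer, Jain, Mirrokni and Svitkina [2] proved an $\Omega(m)$ lower bound for strongly local non-preemptive ordering policies. To our knowledge, every previous mechanism with ratio $o(m)$ uses a job's processing times on machines it did not choose.

**Local mechanisms, upper bounds.** Azar et al. [2] obtained $O(\log m)$ without guaranteed equilibria, and $O(\log^2m)$ with them. Caragiannis [3] improved the latter to $O(\log m)$. His mechanism BCOORD achieves $O(\log m/\log\log m)$, but it does not in general induce a potential game and is not known always to have an equilibrium. Caragiannis and Fanelli [4] gave an "almost ideal" mechanism: it is anonymous, induces a potential game, and has price of anarchy $O(\log m)$ and price of stability $O(1)$.

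**Local mechanisms, lower bounds.** The conference version of [2], and then [3], asked whether preemption allows a constant ratio. Abed and Huang [1] proved an $\Omega(\log m/\log\log m)$ bound for deterministic mechanisms that are symmetric and satisfy independence of irrelevant alternatives. They proved the same bound for symmetric, unbiased randomized mechanisms.

### New results

Our main result improves the strongly local bound exponentially.

**Theorem 1.** There is a deterministic, anonymous, strongly local mechanism under which every instance has an equilibrium and the price of anarchy is $O(\log m)$. All machines use the same policy, and it can be evaluated in polynomial time.

The other two results settle the local case up to a constant factor.

**Theorem 2.** Let $q\ge1$ be an integer with $m\ge 2(2q)^{8q}$. For every local mechanism there is an instance with $\mathrm{OPT}=1$ that has an equilibrium in which some machine has load $q$. Hence every local mechanism has price of anarchy $\Omega(\log m/\log\log m)$.

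Theorem 2 allows different policies on different machines, arbitrary use of identities, and randomized policies with jobs minimizing expected completion time.

**Theorem 3.** There is a deterministic, anonymous, local mechanism that induces a potential game, has price of anarchy $O(\log m/\log\log m)$, and has price of stability $O(1)$.

The three proofs are independent, and we do not optimize constants. Throughout, $z_+=\max\{z,0\}$ and
$$K=\max\{8,\lceil\sqrt{\log_2m}\,\rceil\},\qquad p=K^2 .$$
Thus $p=\Theta(\log m)$, $p\ge64$ and $m\le2^p$.

## 2. The strongly local mechanism

A strongly local machine cannot tell whether a job would be much shorter elsewhere. Our machines charge each job a common base term, which depends on the load, plus a surcharge that grows with the job's size. The analysis subtracts the largest base term from every charge and sums the squares of the positive remainders.

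To guarantee equilibria, we round each charge up to a grid that depends on the job's size. Whenever the charge for a size class passes a grid point, the machine discounts one job of that class from its load. These discounts absorb the indivisibility of jobs, and their total size is small enough to keep the schedule feasible.

### 2.1 Definition

Put $d=p+\frac12$ and $M=2^p$. Fix continuous, strictly increasing functions $f$ and $g_k$ $(k\in\mathbb Z)$ on $[0,\infty)$ that vanish at $0$ and satisfy
$$y^d\le f(y)\le3y^d,\qquad y^p\le g_k(y)\le3\max\{y,4^k\}^p. \tag{1}$$
The reader may take $f(y)=y^d$ and $g_k(y)=y^p$. The slack in (1) is needed only for exact polynomial-time evaluation, in §2.5.

Consider one machine. A job has *class* $k$ there if its processing time lies in $(4^{k-1},4^k]$. Its *rounded size* is then $4^k$. Let $n_k$ be the number of class-$k$ jobs on the machine.

For a finitely supported vector $x=(x_k)_{k\in\mathbb Z}\ge0$, define
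$$X=\sum_kx_k,\qquad Y_l=\sum_{k\ge l}x_k,\qquad \varphi_k(x)=f(X)+M\sum_{l\le k}2^l g_l(Y_l).$$
By (1), the series converges and is continuous on vectors supported in any fixed finite set.

The *grid* of class $k$ is
$$\Gamma_k=\{(4^k\ell^2/p)^d:\ \ell=p,p+1,\dots\}.$$
For $P\ge0$, write
$$R_k(P)=|\Gamma_k\cap[0,P]|,\qquad R_k^-(P)=|\Gamma_k\cap[0,P)|,$$
$$\operatorname{up}_k(P)=\min\{\gamma\in\Gamma_k:\gamma\ge P\},\qquad \operatorname{next}_k(P)=\min\{\gamma\in\Gamma_k:\gamma>P\}.$$

The *discounted load vector* $x(n)$ is the solution of
$$4^k\bigl(n_k-R_k(\varphi_k(x))\bigr)_+\ \le\ x_k\ \le\ 4^k\bigl(n_k-R_k^-(\varphi_k(x))\bigr)_+\qquad(k\in\mathbb Z). \tag{2}$$
Lemma 4 shows that it exists and is unique.

> **Policy.** A class-$k$ job has *price* $\pi=\operatorname{up}_k(\varphi_k(x(n)))$ and completes at time $3\pi^{1/d}$.

The policy is deterministic, anonymous and strongly local. Minimizing completion time is the same as minimizing price.

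### 2.2 Basic properties

**Lemma 4.** System (2) has exactly one solution.

*Proof. Existence.* Let $B_k$ be the convex piecewise-linear function on $[0,\infty)$ with $B_k(0)=0$ whose slope on $[h-1,h]$ is the $h$-th smallest point of $\Gamma_k$. Minimize
$$\int_0^Xf+M\sum_l2^l\int_0^{Y_l}g_l+\sum_k4^kB_k(n_k-x_k/4^k) \tag{3}$$
over the compact box $0\le x_k\le4^kn_k$. The first two terms together have partial derivative $\varphi_k(x)$ in $x_k$.

At a minimizer, fix $k$ and put $P=\varphi_k(x)$ and $b=n_k-x_k/4^k$.

- If the left inequality of (2) fails, then $b>R_k(P)$. The left slope of $B_k$ at $b$ then exceeds $P$, so increasing $x_k$ lowers (3).
- If the right inequality fails, then $x_k>0$ and $b<R_k^-(P)$. The right slope of $B_k$ at $b$ is then below $P$, so decreasing $x_k$ lowers (3).

Hence the minimizer satisfies (2).

*Uniqueness.* For $x\ne x'$, exchanging sums gives
$$\begin{aligned}\sum_k(x'_k-x_k)\bigl(\varphi_k(x')-\varphi_k(x)\bigr)={}&(X'-X)\bigl(f(X')-f(X)\bigr)\\&+M\sum_l2^l(Y'_l-Y_l)\bigl(g_l(Y'_l)-g_l(Y_l)\bigr)>0.\end{aligned} \tag{4}$$
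Also, $P<P'$ implies $R_k(P)\le R_k^-(P')$. So if $x$ and $x'$ solve (2) for count vectors $n$ and $n'$, then
$$(x'_k-x_k)\bigl(\varphi_k(x')-\varphi_k(x)\bigr)\le0\quad\text{whenever }n_k=n'_k. \tag{5}$$
For $n=n'$, (4) and (5) force $x=x'$. ∎

**Lemma 5 (adding one job).** Let $n'$ be obtained from $n$ by adding one job of class $k$. Put $x=x(n)$, $x'=x(n')$, $P=\varphi_k(x)$ and $P'=\varphi_k(x')$. Then:

(a) $P'\ge P$;

(b) $\operatorname{up}_k(P')\le\operatorname{next}_k(P)$;

(c) if $x_k<4^k(n_k+1-R_k(P))$, then $P'>P$.

*Proof.* By (4) and (5),
$$x'=x\quad\text{or}\quad(x'_k-x_k)(P'-P)>0. \tag{6}$$

(a) If $P'<P$, then
$$x'_k\ge4^k(n_k+1-R_k(P'))_+\ge4^k(n_k-R_k^-(P))_+\ge x_k,$$
which contradicts (6).

(b) This is clear if $P'=P$. If $P'>P$, then $x'_k>x_k\ge0$ by (6). So (2) gives
$$n_k+1-R_k^-(P')\ge x'_k/4^k>x_k/4^k\ge n_k-R_k(P).$$
By integrality, $R_k^-(P')\le R_k(P)$. Thus no grid point lies strictly between $P$ and $P'$, and (b) follows.

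(c) If $P'=P$, then $x'=x$ by (6). System (2) for $n'$ then gives $x_k\ge4^k(n_k+1-R_k(P))$. Together with (a), this proves (c). ∎

**Lemma 6.** The policy is feasible.

*Proof.* Suppose some job finishes by time $3\tau$. If a class-$k$ job does so, then $p4^k\le\tau$ and $X^d\le\varphi_k(x)\le\tau^d$. Hence $X\le\tau$ and $R_k(\varphi_k(x))\le\sqrt{p\tau/4^k}$. By (2),
$$4^kn_k\le x_k+2^k\sqrt{p\tau}.$$
The sum of $2^k$ over all $k$ with $4^k\le\tau/p$ is at most $2\sqrt{\tau/p}$. So the jobs finishing by time $3\tau$ have total size at most $X+2\tau\le3\tau$. ∎

### 2.3 Equilibria exist

The proof selects the lowest prices at which supply covers demand, in the spirit of the theory of substitutes [8].

Fix an instance. Let $I$ be a finite interval of integers that contains the class of every finite $w_{ij}$. A *slot* is a pair $s=(j,k)$ with $k\in I$. It is *available* to job $i$ if $i$ has class $k$ on machine $j$. We attach to a slot the grid notation of its class.

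A *configuration* consists of an assignment of jobs to available slots, with counts $n_s$, together with an arbitrary vector $x^j\ge0$ supported on $I$ for each machine $j$. For $s=(j,k)$, put $x_s=x^j_k$ and $P_s=\varphi_k(x^j)$. For a job $i$ assigned to $s$, put $\pi_i=\operatorname{up}_s(P_s)$.

A configuration is *admissible* if:

- **(A1)** $x_s\ge4^k(n_s-R_s(P_s))$ for every slot $s=(j,k)$;
- **(A2)** $\pi_i\le\operatorname{next}_s(P_s)$ for every job $i$ and every slot $s$ available to it.

Admissible configurations exist. Take $x_{(j,k)}$ to be $4^k$ times the total number of jobs, and assign each job to an available slot minimizing $\operatorname{up}_s(P_s)$.

The functions $R_s$ and $\operatorname{next}_s$ are upper semicontinuous, and $\operatorname{up}_s$ is lower semicontinuous. So for each of the finitely many assignments, the admissible vectors form a closed set. Moreover, $P_s\ge x_s^d$. Hence $\sum_sP_s$ attains its minimum over admissible configurations.

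Fix the vectors $x^j$ of a minimizer. Among the assignments admissible with these vectors, fix one that minimizes $\sum_i\pi_i$. We show that this assignment is an equilibrium.

Call a slot $s=(j,k)$ *open* if $x_s\ge4^k(n_s+1-R_s(P_s))$.

**Step 1. If $s$ is open and available to $i$, then $\pi_i\le\operatorname{up}_s(P_s)$.**

Otherwise, move $i$ to $s$ and keep the vectors fixed. Condition (A1) still holds because $s$ was open, and (A2) still holds because $\pi_i$ decreases. This contradicts the minimality of $\sum_i\pi_i$.

**Step 2. Each $x^j$ is the discounted load vector of machine $j$.**

The left inequality of (2) follows from (A1) and $x^j\ge0$. Outside $I$, both inequalities are trivial. Suppose the right inequality fails at $s=(j,k)$, so that
$$x_s>4^k(n_s-R_s^-(P_s))_+ . \tag{7}$$

We perturb $x^j$, using $(Y_l)_{l\in I}$ as coordinates. The value $\varphi_{\min I}$ is a continuous, strictly increasing function of $Y_{\min I}=X$ alone, and
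$$\varphi_l-\varphi_{l-1}=M2^lg_l(Y_l).$$
Decrease $Y_k$ slightly. This lowers all $\varphi_l$ with $l\ge k$ by the same amount. If $k<\max I$, increase $Y_{k+1}$ just enough to restore $\varphi_{k+1}$, which restores all later values too.

Now $P_s$ has dropped to some $\widetilde P$, and the value at every other slot is unchanged. The only coordinate of $x^j$ that has decreased is $x_s$. For a small enough perturbation, $x_s$ still exceeds the original right side of (7), and $[\widetilde P,P_s)$ contains no point of $\Gamma_k$.

Since $R_s(\widetilde P)=R_s^-(P_s)$, condition (A1) still holds. Also,
$$\operatorname{up}_s(\widetilde P)=\operatorname{next}_s(\widetilde P)=\operatorname{up}_s(P_s),$$
so no $\pi_i$ changes. There are two cases for (A2).

- If $P_s\notin\Gamma_k$, then $\operatorname{next}_s(\widetilde P)=\operatorname{next}_s(P_s)$, so (A2) is unaffected.
- If $P_s\in\Gamma_k$, then $R_s(P_s)=R_s^-(P_s)+1$. By (7), $s$ was open, so Step 1 gives (A2).

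The new configuration is admissible and has smaller $\sum_sP_s$, a contradiction. Thus (2) holds, and Lemma 4 proves Step 2. In particular, $\pi_i$ is the true price of job $i$.

**Step 3. No job gains by moving.**

Suppose $i$ moves to an available slot $s$ on another machine, changing its value from $P_s$ to $P'$.

- If $s$ is open, Lemma 5(a) and Step 1 give $\operatorname{up}_s(P')\ge\operatorname{up}_s(P_s)\ge\pi_i$.
- If $s$ is not open, Lemma 5(c) gives $P'>P_s$. Then $\operatorname{up}_s(P')\ge\operatorname{next}_s(P_s)\ge\pi_i$ by (A2).

So the assignment is an equilibrium. ∎

### 2.4 The price of anarchy

Fix any equilibrium, with discounted load vectors $x^j$ and totals $X_j$. Put
$$P_{jk}=\varphi_k(x^j)\quad(k\in\mathbb Z),\qquad\Lambda=\max_jX_j,\qquad Z=f(\Lambda).$$
Fix also an optimal assignment, and let $T\le4\,\mathrm{OPT}$ be its makespan in rounded sizes.

Suppose job $i$ has machine and class $(j,k)$ in the equilibrium, and $(j^*,k^*)$ in the optimal assignment. Then $4^{k^*}\le T$, and its price satisfies
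$$P_{jk}\le\pi_i\le\operatorname{next}_{k^*}(P_{j^*k^*}). \tag{8}$$
For $j^*\ne j$, this follows from the equilibrium condition and Lemma 5(b). For $j^*=j$, it is immediate.

We first prove that $\Lambda=O(pT)$. For this we may assume $\Lambda\ge36pT$.

**Lemma 7.** If $w=4^k\le T$ and $P\ge0$, then
$$(\operatorname{next}_k(P)-Z)_+\le2(P-Z)_++18\sqrt{pw}\,\Lambda^p .$$

*Proof.* By monotonicity of $\operatorname{next}_k$, we may assume $P\ge Z$. Then $P\ge\Lambda^d\ge(pw)^d=\min\Gamma_k$.

Write $\operatorname{next}_k(P)=(w\ell^2/p)^d$. Then $\ell>\sqrt{p\Lambda/w}$, and the preceding grid point is at most $P$. Therefore
$$\frac{P}{\operatorname{next}_k(P)}\ge(1-1/\ell)^{2p+1}\ge1-\eta,\qquad\text{where }\eta=3\sqrt{pw/\Lambda}\le\tfrac12 .$$
It follows that
$$\operatorname{next}_k(P)-Z\le(1+2\eta)P-Z\le2(P-Z)+2\eta Z.$$
Finally, use $Z\le3\Lambda^{p+1/2}$. ∎

Define
$$a_{jk}=\frac{(P_{jk}-Z)_+}{M2^k},\qquad A_j=\sup_{k:\,4^k\le T}a_{jk},\qquad y_j=(A_j/12)^{1/p}.$$
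Since $f(X_j)\le Z$ and $T\le\Lambda$, (1) gives $A_j\le6\Lambda^p<\infty$.

On a machine $j_0$ with $X_{j_0}=\Lambda$, all sufficiently small $k$ satisfy $a_{j_0k}=2^{-k}\sum_{l\le k}2^lg_l(\Lambda)$. Hence
$$A_{j_0}\ge2\Lambda^p. \tag{9}$$

Subtract $Z$ in (8), take positive parts, apply Lemma 7 and square. For each job this gives
$$M^24^ka_{jk}^2\le4^{k^*}\bigl(8M^2A_{j^*}^2+648\,p\Lambda^{2p}\bigr).$$
Now sum over all jobs. On the left, $x^j_k$ is at most the rounded load of class $k$ on machine $j$. On the right, each machine has optimal rounded load at most $T$. Using $M^2\ge pm$ and then (9), we obtain
$$\sum_j\sum_kx^j_ka_{jk}^2\le8T\sum_jA_j^2+648\,T\Lambda^{2p}\le170\,T\sum_jA_j^2=C\,T\sum_jy_j^{2p}, \tag{10}$$
where $C=170\cdot144$.

The next lemma bounds the left side from below. It is the reason the surcharge is built from the tail sums $Y_l$.

**Lemma 8.** For every machine $j$,
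$$\sum_kx^j_ka_{jk}^2\ \ge\ \frac{y_j^{2p+1}-Ty_j^{2p}}{2p+1}.$$

*Proof.* Drop the index $j$. The claim is trivial if $y\le T$, so assume $y>T$. From $P_l-P_{l-1}=M2^lg_l(Y_l)$ we get
$$a_l\le\tfrac12a_{l-1}+g_l(Y_l),\quad\text{with equality if }P_{l-1}\ge Z. \tag{11}$$

Choose $k$ with $4^k\le T$ and $a_k\ge\frac34A=9y^p$. Since $a_{k-1}\le A=12y^p$, (11) gives $g_k(Y_k)\ge3y^p$. By (1), $\max\{Y_k,4^k\}\ge y$. As $4^k\le T<y$, we conclude that $Y_k\ge y$.

For $l>k$ we have $P_{l-1}\ge P_k>Z$, so equality holds in (11) and $a_l\ge Y_l^p$. Together with $a_k\ge y^p$, this gives $a_l\ge\min\{Y_l,y\}^p$ for all $l\ge k$. Therefore
$$\sum_{l\ge k}x_la_l^2\ge\sum_{l\ge k}(Y_l-Y_{l+1})\min\{Y_l,y\}^{2p}\ge\int_0^{Y_k}\min\{u,y\}^{2p}\,du\ge\frac{y^{2p+1}}{2p+1}.\qquad∎$$

Let $\|y\|=(\sum_jy_j^{2p+1})^{1/(2p+1)}$. Combining (10), Lemma 8 and Hölder's inequality gives
$$\|y\|^{2p+1}\le\bigl(1+C(2p+1)\bigr)T\sum_jy_j^{2p}\le\bigl(1+C(2p+1)\bigr)T\,m^{1/(2p+1)}\|y\|^{2p}.$$
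Since $m\le2^p$, we get $\|y\|=O(pT)$. By (9), $\Lambda\le6^{1/p}y_{j_0}=O(pT)$.

It remains to bound the completion times. Put $\Lambda'=\max\{\Lambda,pT\}=O(pT)$. For every $j$ and every $k$ with $4^k\le T$, (1) gives
$$P_{jk}\le3\Lambda'^{\,d}+6M2^k\Lambda'^{\,p}\le9M\Lambda'^{\,d}\le(4\Lambda')^d .$$
By the definition of the grid,
$$\operatorname{next}_k(P_{jk})^{1/d}\le\max\{p4^k,\ (1+1/p)^2\cdot4\Lambda'\}\le8\Lambda'.$$
By (8), every job finishes by time $24\Lambda'=O(\log m)\cdot\mathrm{OPT}$. ∎

### 2.5 Polynomial-time evaluation

Assume the processing times are rational. Call the numbers $4^h(1+\frac{r}{4p})^2$, for integers $h$ and $0\le r<4p$, *nodes*. Let $f$ interpolate $y^d$ linearly between consecutive nodes, with $f(0)=0$. Let $g_k$ interpolate $y^p$ linearly at $0$ and at the nodes that are at least $4^k$.

These functions satisfy (1), by convexity and because $(1+\frac1{4p})^{2p+1}<3$. Their values at the nodes are rational. The grid points are rational too, since $p$ is a perfect square.

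Let $w=4^{k_0}$ be the smallest rounded size on a nonempty machine. We claim that $x(n)$ has total $X\ge w$. Otherwise $x_{k_0}<w$, and (2) forces $\varphi_{k_0}\ge\min\Gamma_{k_0}=(pw)^d$. But (1) gives $\varphi_{k_0}\le9Mw^d<(pw)^d$.

We may therefore minimize (3) with the added constraint $X\ge w$. On this region, the terms with $l\le k_0$ combine into a single term, up to an additive constant. What remains is a sum of polynomially many convex piecewise-quadratic functions of linear forms. Each has polynomially many relevant pieces, with coefficients of polynomial bit length.

With one variable per piece, this is a rational convex quadratic program. Such programs can be solved exactly in polynomial time [9]. The prices are then found by binary search on the grids. This completes the proof of Theorem 1. ∎

## 3. A lower bound for all local mechanisms

We prove Theorem 2. The proof uses no property of the costs other than locality, so it also applies to mechanisms that charge tolls.

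### A graph of jobs

Put $D=4q^2$. Take an edge-maximal graph $G$ on the $m$ machines with maximum degree at most $D$ and no cycle of length at most $4q$.

By maximality, any two vertices of degree below $D$ are within distance $4q-1$. So there are at most $D^{4q}\le m/2$ such vertices, and $G$ has at least $Dm/4=q^2m$ edges.

Regard each edge $e=uv$ as a job with a fixed identity, processing time $1$ on $u$ and $v$, and infinite processing time elsewhere. Let $E_v$ be the set of edges at $v$. For $e\in S\subseteq E_v$, let $c_v(e,S)$ be the cost of $e$ when machine $v$ holds exactly $S$. By locality, this does not depend on the rest of the instance.

### Safe sets

We define *$t$-safe* subsets of $E_v$ recursively. Only the empty set is $0$-safe. Given the $t$-safe sets, put
$$h_t(e,v)=\max\{c_v(e,U\cup\{e\}):\ U\subseteq E_v\setminus\{e\}\text{ is $t$-safe at }v\}.$$
A set $S\subseteq E_v$ is *$(t+1)$-safe at $v$* if
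$$c_v(e,S)\le h_t(e,u)\qquad\text{for every }e=uv\in S.$$
The empty set is always safe, so the maxima exist.

**Lemma 9.** If $S\neq\emptyset$ is $t$-safe at $v$ and $t\le2q$, then some instance with $\mathrm{OPT}=1$ has an equilibrium in which $v$ holds $S$.

*Proof.* Place $S$ on $v$. For each $e=vu\in S$, place on $u$ a $(t-1)$-safe set attaining $h_{t-1}(e,u)$, and continue recursively.

The recursion follows non-backtracking walks from $v$ of length at most $2q$. As $G$ has no cycle of length at most $4q$, these walks end at distinct vertices. So the jobs used form a tree rooted at $v$, and each job is placed on its parent endpoint. Let the instance consist of these jobs.

A job's only alternative is its child endpoint, where by construction it would pay at least its present cost. So the assignment is an equilibrium. Assigning every job to its child endpoint gives makespan $1$. ∎

### A safe set of size $q$ exists

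Suppose, for a contradiction, that no set of size $q$ is $t$-safe at any vertex for any $t\le2q$. For $0\le t<2q$, define
$$B(v,t)=\{e=uv\in E_v:\ h_{t+1}(e,v)\le h_t(e,u)\}.$$

We claim that $|B(v,t)|<q$. Otherwise $B(v,t)$ has a subset of size $q$, which is not $(t+1)$-safe. Let $S$ be an inclusion-minimal subset of $B(v,t)$ that is not $(t+1)$-safe. Some $e=uv\in S$ has $c_v(e,S)>h_t(e,u)$. By minimality, $S\setminus\{e\}$ is $(t+1)$-safe, so
$$h_{t+1}(e,v)\ge c_v(e,S)>h_t(e,u).$$
This contradicts $e\in B(v,t)$ and proves the claim.

Call an edge *good* if it lies in no $B(v,t)$ with $t\in\{0,2,\dots,2q-2\}$. By the claim, at most $q(q-1)m$ edges are not good. So at least $qm$ edges are good, and some vertex $v$ meets at least $q$ of them.

We show by induction on $s\le q$ that every set $S$ of $s$ good edges at $v$ is $2s$-safe. The case $s=0$ holds by definition. For $s\ge1$ and $e=uv\in S$, the set $S\setminus\{e\}$ is $(2s-2)$-safe, and $e\notin B(u,2s-2)$. Hence
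$$c_v(e,S)\le h_{2s-2}(e,v)<h_{2s-1}(e,u),$$
so $S$ is $2s$-safe.

Taking $s=q$ gives the contradiction. Lemma 9 now proves Theorem 2. ∎

## 4. An optimal local mechanism with a potential

We prove Theorem 3. As in [3, 4], a job is charged according to its marginal contribution to a potential, and the analysis uses $\ell_p$ norms. The new ingredient is a term that penalizes a machine whose load is concentrated in a few jobs.

For a set $S$ of jobs on a given machine, write $w_i$ for their processing times there. Define
$$L(S)=\sum_{i\in S}w_i,\qquad H(S)=\max_{B\subseteq S}\frac{8K\,L(B)}{K+|B|},\qquad\Phi(S)=L(S)^p+H(S)^p .$$
The function $H$ is monotone, satisfies $H\le8L$, and can be computed by sorting. For $i\in S$, put $\Delta_i(S)=\Phi(S)-\Phi(S\setminus\{i\})$.

> **Policy.** Job $i\in S$ completes at time $\bigl(\Delta_i(S)/\min_jw_{ij}\bigr)^{1/(p-1)}$.

Since $\Delta_i(S)\ge w_iL(S)^{p-1}$, every completion time is at least $L(S)$. So the policy is feasible.

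Let $S_j$ be the set of jobs on machine $j$. When job $i$ moves, $\sum_j\Phi(S_j)$ changes by exactly the change in $\Delta_i$. This has the same sign as the change in the job's completion time. So the game is a potential game, and every minimizer of $\sum_j\Phi(S_j)$ is an equilibrium.

**Lemma 10.** Let $S\ne\emptyset$ and $L=L(S)$. Then:

(a) $\Delta_i(S)\le L^p-(L-w_i)^p+(8Kw_i)^p$ for every $i\in S$;

(b) $\Delta_i(S)\le2p\,8^pw_iL^{p-1}$ for every $i\in S$;

(c) $\sum_{i\in S}\Delta_i(S)\ge\frac K4L^p$.

*Proof.* Write $H=H(S)$ and $H'=H(S\setminus\{i\})$. If $H>H'$, then an optimal set $B$ for $H$ contains $i$, and
$$(K+|B|)H\le(K+|B|-1)H'+8Kw_i .$$
Equivalently, $H+(K+|B|-1)(H-H')\le8Kw_i$. Thus $H\le8Kw_i$ and $H-H'\le8w_i$. So, whether or not $H>H'$,
$$H^p-H'^p\le\min\{(8Kw_i)^p,\ 8pw_i(8L)^{p-1}\}.$$
This gives (a) and (b).

For (c), first suppose that the jobs with $w_i\le L/K$ have total size at least $L/2$. By concavity of $w\mapsto L^p-(L-w)^p$, each of them satisfies
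$$\Delta_i(S)\ge Kw_iL^{p-1}\bigl(1-(1-1/K)^p\bigr)\ge\tfrac K2w_iL^{p-1}.$$
Summing over these jobs proves (c).

Otherwise, the jobs larger than $L/K$ have total size above $L/2$. There are fewer than $K$ of them, so $H\ge2L$. Let $i$ be a largest job. We claim that $H-H'\ge L/(63K)$.

This is clear if $H'<L$. If $H'\ge L$, an optimal set for $H'$ has some cardinality $r$ with $1\le r\le7K$. Adding $i$ to that set gives
$$H\ge H'\cdot\frac{r+1}{r}\cdot\frac{K+r}{K+r+1}=H'\Bigl(1+\frac{K}{r(K+r+1)}\Bigr)\ge H'+\frac{L}{63K}.$$
This proves the claim. Since $2^{p-1}\ge63p=63K^2$, we conclude that
$$\Delta_i(S)\ge(H-H')H^{p-1}\ge\frac{2^{p-1}}{63K}L^p\ge KL^p.\qquad∎$$

*Proof of Theorem 3.* Consider an equilibrium with job sets $S_j$ and loads $L_j$.

**Completion times.** No job gains by moving to a machine on which it is shortest. By Lemma 10(b), every completion time is therefore at most
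$$(2p\,8^p)^{1/(p-1)}\bigl(\max_jL_j+\mathrm{OPT}\bigr)=O\bigl(\max_jL_j+\mathrm{OPT}\bigr).$$
So it suffices to bound the loads.

**Price of anarchy.** Let $O_j$ be the loads of an optimal assignment. Put
$$\alpha=\Bigl(\sum_jL_j^p\Bigr)^{1/p},\qquad\beta=\Bigl(\sum_jO_j^p\Bigr)^{1/p}\le2\,\mathrm{OPT}.$$
Suppose job $i$ uses machine $j$ in the optimal assignment. Its equilibrium marginal contribution is at most
$$\Delta_i(S_j\cup\{i\})\le(L_j+w_{ij})^p-L_j^p+(8Kw_{ij})^p .$$
This follows from Lemma 10(a), together with convexity when $i$ already belongs to $S_j$.

The right side is convex in $w_{ij}$ and vanishes at $0$, so it is superadditive. Sum over all jobs, and apply Lemma 10(c) and Minkowski's inequality:
$$\tfrac K4\alpha^p\le(\alpha+\beta)^p-\alpha^p+(8K\beta)^p .$$
Hence either $\alpha\le8K\beta$, or $\frac K4\le(1+\beta/\alpha)^p\le e^{p\beta/\alpha}$. Therefore
$$\max_jL_j\le\alpha\le\max\Bigl\{8K,\ \frac{p}{\ln(K/4)}\Bigr\}\,\beta=O\Bigl(\frac{\log m}{\log\log m}\Bigr)\mathrm{OPT}.$$

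**Price of stability.** A minimizer of the potential has potential at most that of the optimal assignment. It therefore satisfies $\sum_jL_j^p\le(1+8^p)\beta^p$, so its loads are at most $18\,\mathrm{OPT}$. ∎

## 5. What remains open

Theorems 2 and 3 show that the optimal price of anarchy of local mechanisms is $\Theta(\log m/\log\log m)$. Requiring anonymity, a potential and constant price of stability costs only a constant factor.

For strongly local mechanisms, Theorems 1 and 2 leave a gap of a factor $\log\log m$. Theorem 1 guarantees that equilibria exist, but not that better-response dynamics converge. It also concerns exact equilibria only: very small jobs are steered by very small differences in completion time.

Both of our mechanisms use preemption and idle time. We do not answer the question in [3] of whether a non-preemptive mechanism can induce a potential game with price of anarchy $o(m)$.
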